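\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}
\newtheorem*{prob*}{\bf Problem}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gt}{\widetilde{\Gamma}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{On the least non-vanishing quadratic twist of a newform}
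\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F37, 11F67.}
\keywords{Central value, quadratic twist, half-integral weight, sieve, elliptic curve}

\begin{abstract}
Let $f$ be a holomorphic newform of even weight $\ell$, odd cubefree level $N$ and trivial
character. Assuming subconvexity for the quadratic twists and the symmetric square of $f$,
Dunn bounded the least positive fundamental discriminant $d$ coprime to $2N$ for which
$L(1/2,\pi_f\otimes\chi_d)\neq0$.

We give a short proof of the stronger bound $d\ll_\varepsilon\ell\,\mathsf{rad}(N)^{1+\varepsilon}$,
with no subconvexity assumption, whenever the root number allows such a $d$ to exist.
Waldspurger's correspondence turns the question into one about Fourier coefficients,
which we answer by inclusion--exclusion and the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
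The following question is due to Hoffstein and Kontorovich \cite{HK}.

\begin{prob*}
Suppose that a cuspidal automorphic representation $\pi$ of $\GL_2(\A_\Q)$ has a quadratic twist with
$L(1/2,\pi\otimes\chi_d)\neq0$. How small can the fundamental discriminant $d$ be taken, in terms of $\pi$?
\end{prob*}

We take $\pi=\pi_f$, where $f$ belongs to the set $S^{\mathrm{new}}_\ell(N)$ of holomorphic newforms of even
weight $\ell$, level $N$ and trivial character. The level is odd and cubefree, and we write
\begin{equation}\label{factorise}
N=N_0N_1^2\quad\text{with $N_0,N_1$ squarefree},\qquad q:=\mathsf{rad}(N)=N_0N_1=(NN_0)^{1/2}.
\end{equation}
The root number is denoted by $\varepsilon(\pi_f)$.

Hoffstein and Kontorovich obtain $|d|\ll_{\ell,\varepsilon}N^{1+\varepsilon}$ from multiple Dirichlet series.
They observe that Waldspurger's theorem and Riemann--Roch give the same bound.
Dunn \cite[Theorem~1.1]{Du} goes further for twist-minimal $f$. He assumes subconvex bounds for
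$L(s,\pi_f\otimes\chi_d)$ and $L(s,\operatorname{Sym}^2\pi_f)$ with conductor exponents $1/4-\delta_1$ and
$1/4-\delta_2$, where $0<\delta_1,\delta_2<1/4$, and finds a non-vanishing twist with
\begin{equation}\label{dunn}
1\leq d_0\ll_{\ell,\varepsilon}N^\varepsilon\Big(N^{9/4-7\delta_1}N_0^{7/4-5\delta_1}
+N^{1-6\delta_2}N_0^{-2\delta_2}\Big),\qquad(d_0,2N)=1.
\end{equation}

We prove a sharper bound without assuming subconvexity or twist-minimality.

\begin{theorem}\label{mainthm}
Let $N$ be odd and cubefree, and let $f\in S^{\mathrm{new}}_\ell(N)$. If $N$ is a square, suppose that
$\varepsilon(\pi_f)=1$. Then $L(1/2,\pi_f\otimes\chi_{d_0})\neq0$ for some fundamental discriminant $d_0$ with
\begin{equation}\label{discbound}
1\leq d_0\ll100^{\omega(N)}\,\ell\,(NN_0)^{1/2}\quad\text{and}\quad(d_0,2N)=1.
\end{equation}
The implied constant is absolute and effective.
\end{theorem}

\begin{remark*}
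~\begin{itemize}
\item Theorem \ref{mainthm} contains Dunn's theorem for all $\delta_1,\delta_2$. Indeed
$100^{\omega(N)}\ll_\varepsilon N^\varepsilon$, and both $9/4-7\delta_1$ and $7/4-5\delta_1$ exceed $1/2$.
Our bound is the limit of \eqref{dunn} as $\delta_1,\delta_2\to1/4$, which in \cite{Du} requires the
Lindel\"of hypothesis.
\item The condition on the root number is necessary. If $N$ is a square and $\varepsilon(\pi_f)=-1$, then
every twist with $d_0>0$ and $(d_0,2N)=1$ has root number $-1$. This case is pointed out in the remark
after \cite[Theorem~1.1]{Du}, and it must be excluded from that theorem too.
\end{itemize}
\end{remark*}

Modularity \cite{BCDT} and Kolyvagin's theorem \cite{Kol} now give an unconditional form of
\cite[Corollary~1]{Du}.

\begin{corollary}
Let $E/\Q$ be an elliptic curve of odd cubefree conductor $N$, with root number $1$ if $N$ is a square.
Then the twist $E^{(d_0)}$ has finitely many rational points for some fundamental discriminant $d_0$ coprime
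to $2N$ with $1\leq d_0\ll_\varepsilon\mathsf{rad}(N)^{1+\varepsilon}$.
\end{corollary}

\subsection{Heuristics and outline}
This subsection is motivation only. The proof in \cite{Du} evaluates a weighted first moment through the
functional equations of a multiple Dirichlet series. We compute no moment and estimate no $L$-function.

Waldspurger attaches to $f$ a form of weight $k=(\ell+1)/2$ and level about $N$, whose $n$th Fourier
coefficient vanishes whenever $L(1/2,\pi_f\otimes\chi_n)$ does. The Riemann--Roch argument looks only at
the cusp $\infty$, where this form could vanish to order about $kN$. We look at all the cusps.

Since $N\mid q^2$, a conjugate of $\Gamma_0(N)$ contains $\Gamma(q)$. So we may expect a form
$g=\sum a(n)e(nz/8q)$ on $\Gamma(8q)$, all of whose $\SL_2(\Z)$-translates detect central values in the
same way. The valence formula, applied to the product of the translates, shows that one of them has a
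non-zero coefficient with $n/8q\leq k/12$. This accounts for the size of \eqref{discbound}.

It remains to arrange that $(n,2N)=1$. We collect the translates into a vector-valued form $F$.
Discarding the unwanted coefficients amounts to applying an orthogonal projection $P$. If the first
coefficient of $PF$ came late, then $PF$ would be tiny except very near the real axis. But a sieve shows
that, for any $z_0$, the size of $F(z_0)$ is controlled by the values $PF(\gamma z_0)$ for a few matrices
$\gamma$ with small entries. This is a contradiction when $F(z_0)$ is maximal.

Several of these ideas are borrowed. The starting point is the observation in \cite{HK} recalled above, and
the threshold $(NN_0)^{1/2}$ appears in the heuristics of \cite{Du}. The conjugation of $\Gamma_0(N)$ was
used for the sup-norm problem by Marshall \cite{Ma} and Saha \cite{Sa}. The form $g$ is a Shintani lift
\cite{Sh}, twisted by an auxiliary discriminant as in Kohnen \cite{Koh}; see Pacetti and Tornar\'ia \cite{PT}
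for explicit lifts in level $p^2$. The sieve is Legendre's, applied to projections, and the use of the maximum
principle is modelled on Siegel's proof that spaces of modular forms have finite dimension.

The one deep input is Waldspurger's theory, which also underlies the Riemann--Roch bound. We need only its
qualitative form, which says nothing about the size of a discriminant. It is stated in
Section~\ref{preliminaries}. We construct $g$ in Section~\ref{construction}, find a small coefficient in
Section~\ref{mainargument}, and deduce Theorem~\ref{mainthm} in Section~\ref{endgame}.

\section*{Conventions}
Implied constants are absolute unless a subscript says otherwise. We write $e(z)=e^{2\pi iz}$, and
$\omega(n)$ is the number of primes dividing $n$. The character $\chi_n$ is the primitive one attached to
$\Q(\sqrt n)$. As in \cite{Du}, $1$ counts as a fundamental discriminant. For self-adjoint operators,
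$X\leq Y$ means that $Y-X$ is positive semidefinite. Throughout,
\[
k:=(\ell+1)/2\quad\text{and}\quad m:=8q.
\]

\section{Preliminaries}\label{preliminaries}

\subsection{Forms of half-integral weight}
Let $\Gt$ be the metaplectic cover of $\SL_2(\Z)$. Its elements are matrices $\gamma=\smat abcd$ together
with a holomorphic square root $\phi(z)$ of $cz+d$, and they act by $(g|\gamma)(z)=\phi(z)^{-2k}g(\gamma z)$.
Let $T$ be $\smat1101$ with $\phi=1$. For $4\mid M$, the theta multiplier lifts $\Gamma(M)$ to a normal
subgroup $\Gamma^*(M)$ of $\Gt$ containing $T^M$ \cite[Section~2]{BS}. By the Chinese remainder theorem,
\begin{equation}\label{crt}
\Gt/\Gamma^*(m)\cong G_2\times\prod_{p\mid q}\SL_2(\mathbb F_p),\qquad G_2:=\Gt/\Gamma^*(8).
\end{equation}
This finite group acts unitarily, for the Petersson product, on the space $\mathcal S$ of holomorphic cusp forms
\[
g(z)=\sum_{n\geq1}a_g(n)e(nz/m)
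\]
of weight $k$ on $\Gamma^*(m)$.

\subsection{The adelic dictionary}
We refer to \cite{Ge} and \cite[Section~9]{BM} for this material. Representations are taken on smooth vectors.
Let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty(x)=e(x/m)$, so that $\psi_p$ has kernel
$m\Z_p$. Write $u(b)$ for the canonical lift of $\smat1b01$ to the metaplectic group $\widetilde{\SL}_2$.
The Fourier coefficients of an automorphic form $\xi$ on $\widetilde{\SL}_2(\A)$ are
\[
W_n(\xi):=\int_{\Q\backslash\A}\xi(u(b))\psi(-nb)\,db.
\]

Let $\widetilde K_p$ be the preimage of $\SL_2(\Z_p)$. Let $K_p(m)$ be the standard lift of the principal
congruence subgroup of level $m\Z_p$; for $p\nmid m$ it is a copy of $\SL_2(\Z_p)$. It is normal in
$\widetilde K_p$, and it is generated by the $\widetilde K_p$-conjugates of $u(m\Z_p)$. (For $p\mid m$,
Gaussian elimination shows that the conjugates $\smat1t01$, $\smat10t1$ and $\smat{1+t}{-t}{t}{1-t}$ with
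$t\in m\Z_p$ suffice.)

Let $\sigma$ be a genuine cuspidal representation for which $\sigma_\infty$ is the holomorphic discrete series
of lowest weight $k$. Consider the vectors $\xi\in\sigma$ of weight $k$ that are fixed by every $K_p(m)$.
Restriction to the real place identifies them with the forms $g$ in a $\Gt$-stable subspace
$\mathcal S(\sigma)\subseteq\mathcal S$, and $a_g(n)$ is a non-zero multiple of $W_n(\xi)$.

\subsection{Waldspurger's theorem}
Let $V$ be the space of $2\times2$ matrices of trace zero, with quadratic form $Q(x)=-\det x$ and bilinear
form $\operatorname{tr}(xy)$. The group $H=\operatorname{PGL}_2$ acts on $V$ by conjugation. Given a
fundamental discriminant $D$, let $\Omega$ be the Weil representation on Schwartz functions $\Phi$ on $V(\A)$
for the character $\psi(D\,\cdot)$. At each place,
\begin{equation}\label{weil}
\Omega(u(b))\Phi(x)=\psi\big(DbQ(x)\big)\Phi(x),
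\end{equation}
and the Weyl element acts as a multiple of the Fourier transform with kernel $\psi(D\operatorname{tr}(xy))$.
Let $\sigma_D$ be the representation of $\widetilde{\SL}_2(\A)$ generated by the theta lifts
\begin{equation}\label{theta}
\theta_{\Phi,\varphi}(s):=\int_{H(\Q)\backslash H(\A)}\sum_{x\in V(\Q)}\big(\Omega(s)\Phi\big)(h^{-1}xh)\,
\varphi(h)\,dh,\qquad\varphi\in\pi_f\otimes\chi_D.
\end{equation}

\begin{theorem}[Waldspurger]\label{wald}
~\begin{enumerate}
\item[(i)] Suppose that $\varepsilon(\pi_f\otimes\chi_{D_0})=1$, and let $\Sigma$ be a finite set of places.
There is a fundamental discriminant $D$ such that $\chi_D$ and $\chi_{D_0}$ have the same local components
in $\Sigma$, and $L(1/2,\pi_f\otimes\chi_D)\neq0$.
\item[(ii)] Suppose that $D>0$ and $L(1/2,\pi_f\otimes\chi_D)\neq0$. Then $\sigma_D=\otimes_v\sigma_v$ is
irreducible and cuspidal, and $\sigma_\infty$ is the holomorphic discrete series of lowest weight $k$.
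For every $p\nmid2N$, including those dividing $D$, the representation $\sigma_p$ has a non-zero vector
fixed by $\SL_2(\Z_p)$.
\item[(iii)] With $D$ as in \textup{(ii)}, if $n\geq1$ and $W_n$ is not identically zero on $\sigma_D$, then
$L(1/2,\pi_f\otimes\chi_n)\neq0$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Th\'eor\`eme~4]{Wa2}; see also \cite[Theorem~B]{FH}. Parts (ii) and (iii) come from
\cite{Wa1,Wa2}, whose main results are summarised in \cite[Theorems~3.1 and~3.2]{BM}. At the places named
in (ii), $\sigma_v$ is the local lift of $\pi_{f,v}$ with respect to $\psi_v$, and so does not depend on $D$.

\section{Construction of the half-integral weight form}\label{construction}

We show that $\sigma_D$ contains a form of level $m$, however large $D$ may be.

\begin{prop}\label{formprop}
Let $D>0$ be a fundamental discriminant with $(D,2N)=1$ and $L(1/2,\pi_f\otimes\chi_D)\neq0$. Then there is
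a non-zero $g\in\mathcal S(\sigma_D)$ with $g|T=e(D/m)g$.
\end{prop}

\begin{proof}
The conductor $ND^2$ of $\pi_f\otimes\chi_D$ divides $(qD)^2$. Let $\varphi$ be the adelic newform of this
representation, translated on the right by $\operatorname{diag}(qD,1)$ at the finite places. Then $\varphi$ is
fixed by the groups
\[
C_p:=\{\kappa\in\GL_2(\Z_p):\kappa\equiv1\bmod qD\Z_p\}.
\]
Put $x_0:=\operatorname{diag}(1,-1)$ and
\[
\Lambda_p:=\big\{\smat abc{-a}:a,b,c\in\Z_p\big\},\qquad
\Lambda_p':=\big\{\smat abc{-a}:2a,b,c\in mD\Z_p\big\}.
\]
Let $\Phi_p$ be the indicator function of $x_0+\Lambda_p'$, and let $\Phi_\infty\geq0$ be a narrow bump
function at $x_0$. Set $\Phi:=\otimes_v\Phi_v$ and $\theta:=\theta_{\Phi,\varphi}$.

\medskip\noindent\emph{The lift is non-zero.}
The $x\in V(\Q)$ with $Q(x)=1$ are the conjugates of $x_0$, whose stabiliser is the diagonal torus $A$.
Using \eqref{weil} and unfolding \eqref{theta}, as the rapid decay of $\varphi$ permits, we get
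\begin{equation}\label{unfold}
W_D(\theta)=\int_{A(\A)\backslash H(\A)}\Phi(h^{-1}x_0h)Z(h)\,dh,\qquad
Z(h):=\int_{A(\Q)\backslash A(\A)}\varphi(ah)\,da.
\end{equation}
A diagonal translation of $\varphi$ does not change $Z(1)$. Hence $Z(1)$ is Hecke's integral of the newform,
which is a non-zero multiple of $L(1/2,\pi_f\otimes\chi_D)$.

We claim that $h_p\in A(\Q_p)C_p$ whenever $x:=h_p^{-1}x_0h_p$ lies in $x_0+\Lambda_p'$. It suffices to
find $\kappa\in C_p$ with $\kappa x=x_0\kappa$. Note that $x^2=1$. If $p\mid mD$, take $\kappa=(1+x_0x)/2$,
which is congruent to $1$ modulo $2qD\Z_p$. If $p\nmid mD$, the idempotents $(1\pm x)/2$ split $\Z_p^2$,
so $x$ is conjugate to $x_0$ under $C_p=\GL_2(\Z_p)$. This proves the claim.

It follows that $Z(h)=Z(h_\infty)$ on the support of the integrand in \eqref{unfold}. Thus $W_D(\theta)$ is a
positive multiple of
\[
\int_{A(\R)\backslash H(\R)}\Phi_\infty(h^{-1}x_0h)Z(h)\,dh.
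\]
Since $Z$ is continuous and $Z(1)\neq0$, this is non-zero once the bump is narrow enough.

\medskip\noindent\emph{The lift has level $m$ at each $p\mid m$.}
For such $p$, the lattice $\Lambda_p'$ is the annihilator of $\Lambda_p$ under
$\psi_p(D\operatorname{tr}(xy))$, and $Q$ is well defined modulo $m\Z_p$ on $\Lambda_p/\Lambda_p'$.
The space of functions on $\Lambda_p/\Lambda_p'$ is therefore stable under the Fourier transform and under
$u(\Z_p)$, hence under $\widetilde K_p$. By \eqref{weil}, $u(m\Z_p)$ acts trivially on this space. So do its
conjugates, and they generate $K_p(m)$. Moreover $Q\equiv1\bmod m\Z_p$ on the support of $\Phi_p$.
Thus $\theta$ is fixed by $K_p(m)$, and $u(b)$ multiplies it by $\psi_p(Db)$ for $b\in\Z_p$.
As $\theta\neq0$, the factor $\sigma_p$ contains a non-zero vector $\xi_p$ with these two properties.

\medskip\noindent\emph{The other places.}
By Theorem \ref{wald}(ii) we may take non-zero vectors $\xi_\infty$ of weight $k$, and $\xi_p$ fixed by
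$\SL_2(\Z_p)$ for all $p\nmid m$. Then $\xi=\otimes_v\xi_v$ gives a non-zero $g\in\mathcal S(\sigma_D)$.
Since $\xi$ is left invariant under $u(\Q)$, applying $T$ to $g$ is the same as applying $u(-1)$ to $\xi$ at
all finite places. This multiplies $\xi$ by $\prod_p\psi_p(-D)=\psi_\infty(D)=e(D/m)$.
\end{proof}

\section{Legendre's sieve and the maximum principle}\label{mainargument}

This section makes no use of $f$. Fix an integer $D$ coprime to $m$, and call $n$ \emph{admissible} if
$n\equiv D\pmod8$ and $(n,q)=1$.

\begin{prop}\label{sieveprop}
Let $\mathcal W\subseteq\mathcal S$ be a $\Gt$-stable subspace on which $e(D/m)$ is an eigenvalue of $T$.
Then $a_g(n)\neq0$ for some $g\in\mathcal W$ and some admissible $n\ll100^{\omega(q)}kq$.
\end{prop}

The proof takes up the rest of the section.

\subsection{A vector-valued form}
Passing to a summand, we may assume that $\mathcal W$ is irreducible. Let
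\[
F(z)=\sum_{n\geq1}\mathbf a(n)e(nz/m)
\]
be the column vector formed by an orthonormal basis of $\mathcal W$. Then $F|\gamma=\rho(\gamma)F$ for an
irreducible unitary representation $\rho$ of the group \eqref{crt}. It factors as
$\rho=\rho_2\otimes\bigotimes_{p\mid q}\rho_p$, with every factor irreducible. We let an operator on one
factor act on the whole tensor product, so operators belonging to different primes commute.

Let $P$ be the orthogonal projection onto the sum of the eigenspaces of $\rho(T)$ with eigenvalues $e(n/m)$,
$n$ admissible. Since $\rho(T)\mathbf a(n)=e(n/m)\mathbf a(n)$, we have
\begin{equation}\label{PF}
PF(z)=\sum_{n\text{ admissible}}\mathbf a(n)e(nz/m).
\end{equation}
Write $e(n/m)=\zeta_2\prod_{p\mid q}\zeta_p$ with $\zeta_2^8=\zeta_p^p=1$. This factorisation is unique.
Fixing $\zeta_2$ is the same as fixing $n$ modulo $8$, and $\zeta_p=1$ exactly when $p\mid n$. Hence
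\begin{equation}\label{Pfactor}
P=P_2\prod_{p\mid q}(1-E_p),
\end{equation}
where $P_2$ projects onto an eigenspace of $\rho_2(T)$, and $E_p$ projects onto the vectors fixed by
$\rho_p(T)$. By hypothesis $P\neq0$. So $P_2\neq0$, and $\rho_p$ is non-trivial for each $p\mid q$.

\subsection{The sieve}
Let $R\in\Gamma^*(8)$ lie above $\smat1081$. Fix, independently of $q$, a set $\mathcal C\subset\Gt$ of
representatives for $G_2$.

\begin{lemma}\label{sieve}
Let $J:=9^{\omega(q)}$. For every vector $v$,
\[
\|v\|^2\leq\sum_{\beta\in\mathcal C}\sum_{j=1}^J\|P\rho(R^j\beta)v\|^2.
\]
\end{lemma}

\begin{proof}
For $p\mid q$ put
\[
E_{p,j}:=\rho_p(R)^{-j}E_p\,\rho_p(R)^j\quad\text{and}\quad B_p:=\sum_{j\bmod p}E_{p,j}.
\]
The subgroup $\langle T\rangle$ of $\SL_2(\mathbb F_p)$ has $p+1$ conjugates, and the $E_{p,j}$ project onto
the fixed spaces of $p$ different ones. The sum of all $p+1$ projections commutes with $\rho_p$. By Schur's
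lemma and a comparison of traces, it is the scalar $(p+1)\operatorname{rank}E_p/\dim\rho_p$.
If $E_p\neq0$, then $\rho_p$ is a non-trivial constituent of a principal series, so
$(\dim\rho_p,\operatorname{rank}E_p)$ is one of $(p+1,2)$, $(p,1)$ and $(\frac{p+1}2,1)$
\cite[Section~5.2]{FuH}. In all cases
\begin{equation}\label{Bbound}
0\leq B_p\leq2.
\end{equation}

For $r\mid q$ put $E_{r,j}:=\prod_{p\mid r}E_{p,j}$ and $B_r:=\prod_{p\mid r}B_p$. The $E_{r,j}$ are
orthogonal projections, and by the Chinese remainder theorem any $r$ consecutive ones sum to $B_r$.
After cancelling the complete periods, we see that
\[
\Delta_r:=\sum_{j=1}^JE_{r,j}-\frac JrB_r
\]
is a difference of two operators lying between $0$ and $B_r$. So $\|\Delta_r\|\leq2^{\omega(r)}$ by
\eqref{Bbound}, and clearly $\Delta_1=0$. Also $1-B_p/p\geq1/3$, as $p\geq3$. Inclusion--exclusion gives
\[
\sum_{j=1}^J\prod_{p\mid q}(1-E_{p,j})
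=J\prod_{p\mid q}\Big(1-\frac{B_p}p\Big)+\sum_{r\mid q}\mu(r)\Delta_r
\geq\frac J{3^{\omega(q)}}-\big(3^{\omega(q)}-1\big)=1.
\]
Multiply by $P_2$. Since $\rho_2(R)=1$, we obtain from \eqref{Pfactor} that
\[
\sum_{j=1}^J\rho(R^j)^{-1}P\rho(R^j)\geq P_2.
\]
Now conjugate by $\rho(\beta)$ and sum over $\beta\in\mathcal C$. The right side becomes
$\sum_{\beta\in G_2}\rho_2(\beta)^{-1}P_2\,\rho_2(\beta)$. This is a scalar by Schur's lemma. It is at least $1$,
because it dominates the non-zero projection $P_2$. Pairing with $v$ proves the lemma.
\end{proof}

\subsection{The maximum principle}
The form $F$ is a holomorphic function of $e(z/m)$ on the unit disc, and $\|F\|$ has period $1$. So the
maximum of $\|F\|$ on $\Im z\geq1/2$ is attained at a point $z_0$ with $\Im z_0=1/2$ and $|\Re z_0|\leq1/2$.
Rescale $F$ so that $\|F(z_0)\|=1$.

Every $z$ has a translate $\gamma z$ with $\Im\gamma z\geq1/2$, and $|cz+d|\geq\min(1,\Im z)$ for all
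$\gamma$. Therefore
\begin{equation}\label{growth}
\|F(z)\|=|cz+d|^{-k}\|F(\gamma z)\|\leq(\Im z)^{-k}\qquad\text{for }\Im z\leq1.
\end{equation}

The entries of $F$ are linearly independent, so $PF\neq0$. Let $n$ be the least admissible index with
$\mathbf a(n)\neq0$. By \eqref{PF}, the function $e(-nz/m)PF(z)$ is also holomorphic on the disc. We bound it
on a line $\Im z=\eta\leq1$ by \eqref{growth}, and the maximum principle gives
\begin{equation}\label{decay}
\|PF(z)\|\leq\eta^{-k}e^{-2\pi n\eta/m}\qquad\text{for }\Im z\geq2\eta.
\end{equation}

The matrices $\gamma=R^j\beta$ in Lemma \ref{sieve} have entries $O(J)$. We can thus choose
$\eta\asymp J^{-2}$ with $\eta\leq1$ so that $\Im\gamma z_0\geq2\eta$ for all of them. Then \eqref{decay} yields
\[
\|P\rho(\gamma)F(z_0)\|=|cz_0+d|^{-k}\|PF(\gamma z_0)\|\leq(2/\eta)^ke^{-2\pi n\eta/m}.
\]
Lemma \ref{sieve} with $v=F(z_0)$ now shows that
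\[
1\leq|G_2|\,J\,(2/\eta)^{2k}e^{-4\pi n\eta/m}.
\]
Taking logarithms, we find $n\ll kqJ^2\log(2J)\ll100^{\omega(q)}kq$. This proves
Proposition~\ref{sieveprop}.\qed

\section{Endgame}\label{endgame}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For a positive fundamental discriminant $D_0$ coprime to $2N$,
\[
\varepsilon(\pi_f\otimes\chi_{D_0})=\varepsilon(\pi_f)\chi_{D_0}(-N)=\varepsilon(\pi_f)\Big(\frac{D_0}{N_0}\Big).
\]
We can make this equal to $1$. If $N_0=1$, take $D_0=1$. If $N_0>1$, take a prime $D_0\equiv1\pmod4$, not
dividing $N$, in a suitable class modulo $N_0$.

Apply Theorem \ref{wald}(i), with $\Sigma$ consisting of $\infty$ and the primes dividing $2N$. We get a
fundamental discriminant $D>0$ with $(D,2N)=1$ and $L(1/2,\pi_f\otimes\chi_D)\neq0$. In particular
$D\equiv1\pmod4$. We have no bound for $D$, and need none.

By Proposition \ref{formprop}, we may apply Proposition \ref{sieveprop} to $\mathcal W=\mathcal S(\sigma_D)$.
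Hence $W_n$ is non-zero on $\sigma_D$ for some $n$ with
\[
1\leq n\ll100^{\omega(N)}\ell q,\qquad n\equiv1\pmod4,\qquad(n,N)=1.
\]
Theorem \ref{wald}(iii) gives $L(1/2,\pi_f\otimes\chi_n)\neq0$. The squarefree part $d_0$ of $n$ is congruent
to $1$ modulo $4$, so it is a fundamental discriminant, and $\chi_{d_0}=\chi_n$. By \eqref{factorise} it
satisfies \eqref{discbound}.
\end{proof}

\end{document}
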